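# Dynamical degrees of birational maps on Calabi–Yau manifolds of Wehler type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Wehler manifold is a smooth hypersurface $X$ of multidegree $(2,\dots,2)$ in $(\mathbb P^1)^{n+1}$. For $n\ge 3$ and $X$ general, $\mathrm{Bir}(X)$ is a free product of $n+1$ groups of order two, and its action on divisors is known. This action gives only $\lambda_1$ and $\lambda_{n-1}$. We prove that, for very general $X$ of any dimension, the whole group $\mathrm{Bir}(X)$ acts functorially on the whole cohomology of $X$. Every dynamical degree of every birational self-map is then the spectral radius of an explicit integer matrix. We deduce that these degrees are algebraic units, that $\lambda_k=\lambda_{n-k}$, and that $X$ carries a cohomologically hyperbolic birational map exactly when $n$ is even.

## 1. Introduction

Let $f:X\dashrightarrow X$ be a birational map of a complex projective manifold of dimension $n$, and let $H$ be an ample class. For $0\le k\le n$, the $k$-th *dynamical degree* of $f$ is
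$$\lambda_k(f)=\lim_{m\to\infty}\big((f^m)^*(H^k)\cdot H^{n-k}\big)^{1/m}=\lim_{m\to\infty}\big\|(f^m)^*|_{H^{k,k}(X)}\big\|^{1/m}.$$
These birational invariants form a log-concave sequence, they satisfy $\lambda_k(f^{-1})=\lambda_{n-k}(f)$, and the logarithm of the largest bounds the entropy [DS1]. The map is *cohomologically hyperbolic* if one of them exceeds all the others.

Call $f$ *algebraically stable* if $(f^m)^*=(f^*)^m$ on every $H^{k,k}(X)$ for all $m\ge1$. Its dynamical degrees are then spectral radii. On a Calabi–Yau manifold this identity always holds for $k=1$ and $k=n-1$, because birational maps are isomorphisms in codimension one. There is no such reason for $2\le k\le n-2$. Computing these intermediate degrees, and deciding when they are algebraic, is a long-standing problem; see [Bed, §§6–7] and [Og1, §3.3]. We solve it for Wehler manifolds, the standard examples of Calabi–Yau manifolds of arbitrary dimension with a large birational group.

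Fix $n\ge3$ and put $N=n+1$. Let $X\subset(\mathbb P^1)^N$ be defined by a form of multidegree $(2,\dots,2)$. We call the form, and $X$, *generic* if the $3^N$ coefficients are algebraically independent over $\mathbb Q$. This excludes only countably many hypersurfaces in the space of forms. Forgetting the $j$-th coordinate gives a map $X\to(\mathbb P^1)^n$ of degree two, and hence a birational involution $\iota_j$. Cantat and Oguiso [CO] proved that $\iota_1,\dots,\iota_N$ generate $\mathrm{Bir}(X)$.

Write $\Gamma_f\subset X\times X$ for the closure of the graph of $f$.

**Theorem 1.1.** *Let $X$ be a generic Wehler manifold of dimension $n\ge3$. For all $f,g\in\mathrm{Bir}(X)$,*
$$[\Gamma_g]\circ[\Gamma_f]=[\Gamma_{g\circ f}]\quad\text{in }\mathrm{CH}_n(X\times X).$$
*Hence $(g\circ f)^*=f^*\circ g^*$ on all cohomology groups and Chow groups of $X$. In particular, every birational self-map of $X$ is algebraically stable.*

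The resulting action is easy to write down. Let $V=\mathbb Z[h_1,\dots,h_N]/(h_1^2,\dots,h_N^2)$. Its degree $k$ part $V_k$ has the basis $h_I=\prod_{i\in I}h_i$ with $|I|=k$. Define linear involutions $\sigma_j$ of $V$ by
$$\sigma_j(h_I)=h_I,\qquad \sigma_j(h_jh_I)=\Big(-h_j+2\sum_{i\ne j}h_i\Big)h_I\qquad(j\notin I).\tag{1}$$
For $f=\iota_{j_L}\circ\dots\circ\iota_{j_1}$, put $M(f)=\sigma_{j_1}\cdots\sigma_{j_L}$.

**Theorem 1.2.** *Let $X$ be generic. For every $f\in\mathrm{Bir}(X)$ and $0\le k\le n$, the degree $\lambda_k(f)$ is the spectral radius of $M(f)$ on $V_k$.*

Studying these matrices reveals a dichotomy between even and odd dimensions.

**Theorem 1.3.** *Let $X$ be generic.*

1. *For every $f\in\mathrm{Bir}(X)$ and every $k$, the number $\lambda_k(f)$ is an algebraic unit, and $\lambda_k(f)=\lambda_{n-k}(f)$.*
2. *There is $f\in\mathrm{Bir}(X)$ with $\lambda_0(f)<\lambda_1(f)<\dots<\lambda_{\lfloor n/2\rfloor}(f)$.*

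*Consequently $\mathrm{Bir}(X)$ contains a cohomologically hyperbolic map if and only if $n$ is even.*

**Remark 1.4.** Genericity can be partly removed. For $n\le5$, the formula of Theorem 1.2 holds on a Zariski open set of forms. For every even $n$, a Zariski general Wehler manifold has a cohomologically hyperbolic birational map with Zariski dense periodic points. Both statements include manifolds defined over $\mathbb Q$; see §6.4. For $3\le k\le n-3$, we prove the exact formula only for generic $X$.

**In the literature.** Cantat and Oguiso [CO] identified the action of $\mathrm{Bir}(X)$ on divisors, which is the case $k=1$ of (1). Oguiso [Og2] recently computed the characteristic polynomial of the Coxeter element on divisors and proved that this map is primitive, meaning that it preserves no fibration. For words in at most four of the involutions, the product formula [DN] reduces all degrees to those of a fiber of dimension at most three. To our knowledge, no $\lambda_k$ with $2\le k\le n-2$ was known for any primitive map of a Wehler manifold, nor was it known to be algebraic.

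Elsewhere, all dynamical degrees have been determined or shown to be spectral radii in a few families. These include monomial maps [FW, Lin], Voisin's self-map of a fourfold [Am], the maps of Koch and Roeder on $\overline{\mathcal M}_{0,n}$ [KR], and Hurwitz correspondences [Ra]. Xie [Xie] gave an algorithm that approximates dynamical degrees in general. They can be transcendental for birational maps [BDJK], even all at once [Su]. Lee, Lin and Wang [LLW] proved the identity of Theorem 1.1 for an ordinary flop followed by its inverse.

**Motivation.** Our starting point is the method of Koch and Roeder [KR]. They obtain functoriality for an entire semigroup, in all degrees at once, from one statement about fibers: the generators have a resolution with finite fibers. They verify it by induction over a stratification by products of smaller copies of their space.

We follow the same plan, with two changes. First, a finite birational morphism onto a manifold is an isomorphism, so finiteness must be weakened to an inequality. We show that the fibers of an arbitrary composition have dimension at least $a\ge1$ only in codimension at least $a+1$. Second, $X$ has no suitable stratification, so the induction takes place in the space of equations. We filter that space by vanishing on the skeleta of the "cube" $(\mathbb P^1)^N$. For a general equation at each level, orbits that start in the skeleton cannot leave it, however long they are.

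**Outline.** Section 2 gives the criterion for functoriality. Sections 3 and 4 describe the manifolds and the involutions. Theorem 1.1 is proved in Section 5, and Theorems 1.2 and 1.3 in Section 6. Section 7 contains examples and questions.

## 2. Action on cohomology

Let $X$ be a projective manifold of dimension $n$. A birational map $f$ acts on cohomology and on Chow groups by
$$f^*\alpha=\mathrm{pr}_{1*}\big([\Gamma_f]\cdot\mathrm{pr}_2^*\alpha\big).$$
The operator $f^*\circ g^*$ is induced in the same way by the class
$$[\Gamma_g]\circ[\Gamma_f]=\mathrm{pr}_{13*}\big([\Gamma_f\times X]\cdot[X\times\Gamma_g]\big);$$
see [Fu, §16.1]. For closed subsets $A,B\subset X\times X$ we write, without brackets,
$$B\circ A=\{(x,z):(x,y)\in A\text{ and }(y,z)\in B\text{ for some }y\}.$$
This set is closed.

The next criterion is a standard consequence of intersection theory. It takes the place of the finite-fiber criterion of [DS2, Am, Ro] that is used in [KR].

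**Proposition 2.1.** *Let $f,g\in\mathrm{Bir}(X)$. If $(\Gamma_g\circ\Gamma_f)\setminus\Gamma_{g\circ f}$ has dimension less than $n$, then $[\Gamma_g]\circ[\Gamma_f]=[\Gamma_{g\circ f}]$.*

*Proof.* The product $[\Gamma_f\times X]\cdot[X\times\Gamma_g]$ is represented by an $n$-cycle on $(\Gamma_f\times X)\cap(X\times\Gamma_g)$, whatever the dimension of this intersection [Fu, §§8.1–8.2]. Its pushforward is an $n$-cycle on $\Gamma_g\circ\Gamma_f$, hence a multiple of $[\Gamma_{g\circ f}]$. Over the dense open set of $x$ such that $f$ is regular at $x$ and $g$ is regular at $f(x)$, the intersection is transverse and equals the graph of $(f,g\circ f)$. So the multiple is $1$. ∎

The hypothesis is not automatic for flops. If $f$ is the Mukai flop of a plane in a fourfold, then $\Gamma_{f^{-1}}\circ\Gamma_f$ has the extra component $\mathbb P^2\times\mathbb P^2$.

## 3. Wehler manifolds

### 3.1. The space of equations

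Let $P=(\mathbb P^1)^N$, with coordinates $x_i=[s_i:t_i]$. Let $S$ be the vector space of forms of multidegree $(2,\dots,2)$. For any $F\in S$, including $F=0$, let $X_F\subset P$ be its zero set. For each $j$ write
$$F=a_js_j^2+b_js_jt_j+c_jt_j^2,$$
where $a_j,b_j,c_j$ are forms on the product $P_j=(\mathbb P^1)^n$ of the other factors. Put $B_j=\{a_j=b_j=c_j=0\}\subset P_j$.

Let $U\subset S$ be the set of $F$ that define a smooth hypersurface and satisfy $\dim B_j=n-3$ for all $j$. It is Zariski open and defined over $\mathbb Q$, and it is nonempty by Bertini's theorem. So it contains every generic form.

We identify $V$ with $H^*(P;\mathbb Z)$, where $h_i$ is the class of $\{x_i=\mathrm{const}\}$. From now on $H=h_1+\dots+h_N$. For $F\in U$, the class of $X_F$ is $2H$.

### 3.2. Faces and skeleta

An *$m$-face* of $P$ is a subvariety obtained by fixing $N-m$ coordinates, each at $0$ or $\infty$. For $0\le m\le N$, let $K_m$ be the union of the $m$-faces, and let $S_m\subset S$ be the subspace of forms vanishing on $K_m$. Thus
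$$S\supset S_0\supset S_1\supset\dots\supset S_N=0.$$

**Lemma 3.1.** *Let $m<N$, and let $\Phi$ be an $(m+1)$-face whose free coordinates are indexed by $I$. There is a nonzero linear form $c_\Phi$ on $S_m$ such that*
$$F|_\Phi=c_\Phi(F)\prod_{i\in I}s_it_i\qquad\text{for all }F\in S_m.$$
*The kernel of $c_\Phi$ contains $S_{m+1}$.*

*Proof.* For $i\in I$, the divisors $s_i=0$ and $t_i=0$ of $\Phi$ are $m$-faces. So $F|_\Phi$ is divisible by $\prod_{i\in I}s_it_i$, and the quotient has multidegree zero. This defines $c_\Phi$, which clearly vanishes on $S_{m+1}$.

To see that $c_\Phi\neq0$, multiply $\prod_{i\in I}s_it_i$ by one of $s_l^2,t_l^2$ for each $l\notin I$, choosing the one that is nonzero on $\Phi$. The resulting monomial lies in $S_m$, because every $m$-face fixes some coordinate in $I$. It does not vanish identically on $\Phi$. ∎

## 4. The maps $\iota_j:X\dashrightarrow X$

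Let $F\in U$ and $X=X_F$. The projection $\pi_j:X\to P_j$ is finite and flat of degree two over $P_j\setminus B_j$, and its fibers over $B_j$ are lines. Put
$$Z_j=\pi_j^{-1}(B_j)\cong\mathbb P^1\times B_j,\qquad\dim Z_j=n-2.$$
The covering involution $\iota_j$ is an automorphism of $X\setminus Z_j$. Every composition of the $\iota_j$ is therefore an isomorphism in codimension one.

**Theorem 4.1** (Cantat–Oguiso [CO, Theorem 1.3]). *If $n\geq3$ and $X$ is generic, then $\mathrm{Bir}(X)=\langle\iota_1\rangle*\dots*\langle\iota_N\rangle$.*

For a word $w=(j_1,\dots,j_L)$, not necessarily reduced, put $f_w=\iota_{j_L}\circ\dots\circ\iota_{j_1}$.

To follow orbits through the sets $Z_j$, we use a notion that makes sense for every $F\in S$. A *$w$-chain* for $F$ is a sequence $x^0,\dots,x^L$ of points of $X_F$ such that $x^{r-1}$ and $x^r$ agree in all coordinates except possibly the $j_r$-th. Let
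$$R_w(F,x)=\{y\in P:\text{some $w$-chain for $F$ goes from $x$ to $y$}\}.$$

The set of triples $(F,x,y)$ with $y\in R_w(F,x)$ is the image of a closed subset of $S\times P^{L+1}$ under a proper map. So it is closed, and it is proper over $S\times P$. It follows that
$$(F,x)\mapsto\dim R_w(F,x)\quad\text{is upper semicontinuous on }S\times P.\tag{2}$$
The construction is defined over $\mathbb Q$ and is equivariant under $\mathrm{GL}_2^N$.

## 5. Algebraic stability

Theorem 1.1 rests on the following estimate.

**Proposition 5.1.** *Let $F$ be generic. For every word $w$ and every $j$,*
$$\dim\{(x,y):x\in Z_j,\ y\in R_w(F,x)\}\le n-1.$$

*Proof of Theorem 1.1, assuming Proposition 5.1.* For $w=(j_1,\dots,j_L)$, let $G_w=\Gamma_{\iota_{j_L}}\circ\dots\circ\Gamma_{\iota_{j_1}}$. This closed set contains $\Gamma_{f_w}$, and $y\in R_w(F,x)$ whenever $(x,y)\in G_w$. We claim that
$$\dim(G_w\setminus\Gamma_{f_w})<n.\tag{3}$$

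For the empty word, both sets are the diagonal. Now let $w=(j,w')$. The part of $G_w$ with $x\in Z_j$ has dimension less than $n$, by Proposition 5.1. On $(X\setminus Z_j)\times X$, the automorphism $\iota_j\times\mathrm{id}$ carries $G_w$ to $G_{w'}$ and $\Gamma_{f_w}$ to $\Gamma_{f_{w'}}$. So (3) follows by induction on the length.

By Theorem 4.1, we may write $f=f_u$ and $g=f_v$. Let $w$ be $u$ followed by $v$. Then $g\circ f=f_w$ and $\Gamma_g\circ\Gamma_f\subset G_v\circ G_u=G_w$. By (3), Proposition 2.1 applies. ∎

The proof of Proposition 5.1 uses two lemmas. The first controls chains of arbitrary length for some very special equations.

**Lemma 5.2.** *Let $m<N$ and $F\in S_m$. Suppose that $c_\Phi(F)\ne0$ for every $(m+1)$-face $\Phi$. Then $R_w(F,x)\subset K_m$ for every word $w$ and every $x\in K_m$.*

*Proof.* It suffices to treat one step of a chain. Let $x$ lie in an $m$-face $\Psi$, and let $y\in X_F$ agree with $x$ outside the $j$-th coordinate. If that coordinate is free in $\Psi$, then $y\in\Psi$. Otherwise $y$ lies in the $(m+1)$-face $\Phi$ obtained from $\Psi$ by freeing it. By Lemma 3.1, $X_F\cap\Phi$ is the union of the $m$-faces of $\Phi$. So $y\in K_m$. ∎

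The second lemma turns this into a bound on all of $S$. The general strategy of bounding a bad locus of pointed hypersurfaces by comparison with special families is in the spirit of Riedl and Yang [RY].

Fix $w$ and $j$. For $x\in P$, let $\ell_x$ be the line through $x$ along which only the $j$-th coordinate varies. Let $o=(0,\dots,0)$, so that $\ell_o$ is a $1$-face. For $0\le a\le N$, put
$$T_a=\{F\in S:\ell_o\subset X_F,\ \dim R_w(F,o)\ge a\}.$$
By (2), this is a closed cone.

**Lemma 5.3.** *The cone $T_a$ has codimension at least $a+2$ in $S$.*

*Proof.* The forms vanishing on $\ell_o$ make up a subspace $S'$ of codimension $3$. It contains both $T_a$ and $S_1$. This settles the cases $a\le1$, so assume $a\geq2$.

We use the following consequence of the affine dimension theorem.

> $(*)$ Let $C$ be an irreducible closed cone of codimension $e$ in a vector space, and let $E$ be a linear subspace. Then $C\cap E$ is nonempty, and each of its irreducible components is a cone of codimension at most $e$ in $E$.

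Let $T$ be an irreducible component of $T_a$, and let $e$ be its codimension in $S'$. For $1\le m\le a$, we construct an irreducible closed cone $T^{(m)}\subset T\cap S_m$ with
$$\operatorname{codim}_{S_m}T^{(m)}\le e-(m-1).\tag{4}$$
By $(*)$, any component of $T\cap S_1$ will serve as $T^{(1)}$.

Suppose that $T^{(m)}$ has been constructed and that $m<a$. Each $F\in T^{(m)}$ satisfies
$$\dim R_w(F,o)\ge a>m=\dim K_m.$$
By Lemma 5.2, $c_\Phi(F)=0$ for some $(m+1)$-face $\Phi$. Since $T^{(m)}$ is irreducible, it lies in a single hyperplane $\ker c_\Phi$ of $S_m$. Its codimension in that hyperplane is at most $e-m$. The hyperplane contains $S_{m+1}$. Applying $(*)$ inside it, we see that any component $T^{(m+1)}$ of $T^{(m)}\cap S_{m+1}$ has codimension at most $e-m$ in $S_{m+1}$. This completes the construction.

Taking $m=a$ in (4) gives $e\ge a-1$. So $T$ has codimension $e+3\ge a+2$ in $S$. ∎

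*Proof of Proposition 5.1.* Consider the closed set
$$\mathcal T_a=\{(F,x)\in S\times P:\ell_x\subset X_F,\ \dim R_w(F,x)\ge a\}.$$
It is invariant under $\mathrm{GL}_2^N$, which acts transitively on $P$, and its fiber over $o$ is $T_a$. Lemma 5.3 gives
$$\dim\mathcal T_a\le N+\dim S-(a+2)=\dim S+(n-1-a).$$
Since $\mathcal T_a$ is defined over $\mathbb Q$, its fiber over a generic $F$ has dimension at most $n-1-a$. It is empty if this number is negative.

That fiber is $\{x\in Z_j:\dim R_w(F,x)\ge a\}$. Partition $Z_j$ according to the value $a$ of $\dim R_w(F,x)$. Over each piece, the pairs $(x,y)$ with $y\in R_w(F,x)$ form a set of dimension at most $(n-1-a)+a=n-1$. ∎

## 6. Computing dynamical degrees

In §§6.1–6.3, $X$ is generic. Let $\kappa:X\to P$ be the inclusion.

### 6.1. Pullback under the involutions

Define $\partial_j:V\to V$ by $\partial_j(h_I)=0$ and $\partial_j(h_jh_I)=h_I$ for $j\notin I$. This is pushforward to $P_j$ followed by pullback to $P$. Formula (1) can be rewritten as
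$$\sigma_j(\alpha)=2\,\partial_j(H\alpha)-\alpha.\tag{5}$$

**Proposition 6.1.** *We have $\iota_j^*\kappa^*\alpha=\kappa^*\sigma_j\alpha$ for all $\alpha\in V$, and $\iota_j^*=-1$ on $\ker\kappa_*$.*

*Proof.* The operator $\pi_j^*\pi_{j*}$ is induced by the pullback of the diagonal of $P_j$ under $\pi_j\times\pi_j$. This class is represented by an $n$-cycle on the set
$$X\times_{P_j}X=\Delta_X\cup\Gamma_{\iota_j}\cup(Z_j\times_{B_j}Z_j).$$
The last piece has dimension $n-1$. The first two occur with multiplicity one, because $\pi_j$ is generically étale. So $\pi_j^*\pi_{j*}=1+\iota_j^*$, that is,
$$\iota_j^*=\kappa^*\partial_j\kappa_*-1.$$
Both assertions follow, using $\kappa_*\kappa^*\alpha=2H\alpha$ and (5). ∎

*Proof of Theorem 1.2.* The Lefschetz theorems give
$$H^*(X;\mathbb C)=\kappa^*(V\otimes\mathbb C)\oplus\ker\kappa_*.$$
By Theorem 1.1 and Proposition 6.1, $f^*\kappa^*=\kappa^*M(f)$, and $f^*=\pm1$ on $\ker\kappa_*$. If $\kappa^*\alpha=0$, then $H\alpha=0$, so $\sigma_j\alpha=-\alpha$ for all $j$ by (5).

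Thus $f^*|_{H^{k,k}(X)}$ and $M(f)|_{V_k}$ have the same eigenvalues, apart from $\pm1$. Both are products of involutions, so both have spectral radius at least $1$. Their spectral radii therefore agree. By algebraic stability, the first of them is $\lambda_k(f)$. ∎

### 6.2. Symmetry of the degrees

Let $G\subset\mathrm{GL}(V)$ be generated by the $\sigma_j$ and by the group $\mathfrak S_N$ of permutations of the variables. Conjugation by $\mathfrak S_N$ permutes the $\sigma_j$. Hence each element of $G$ has the form $M(f)\gamma$ with $\gamma\in\mathfrak S_N$, and some power of it has the form $M(f')$.

**Lemma 6.2.** *If $2k\le n$, then $V_k\otimes\mathbb C$ is an irreducible representation of $G$.*

*Proof.* Let $e_r$ denote the $r$-th elementary symmetric polynomial. For $0\le i\le k$, put
$$\delta_i=\prod_{l=1}^i(h_{2l-1}-h_{2l}),\qquad v_i=\delta_i\,e_{k-i}(h_{2i+1},\dots,h_N)=\frac{H^{k-i}\delta_i}{(k-i)!}.$$
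By Young's rule [Ja], the $\mathfrak S_N$-module $V_k\otimes\mathbb C$ is a sum $E_0\oplus\dots\oplus E_k$ of pairwise non-isomorphic irreducible modules, where $E_i$ is the Specht module of shape $(N-i,i)$. Since $\delta_i$ is a polytabloid of that shape and $v_i\ne0$, the vector $v_i$ generates $E_i$. The $E_i$ are mutually orthogonal for the inner product in which the $h_I$ are orthonormal.

A $G$-invariant subspace $E$ is a sum of some of the $E_i$. Suppose that it contains $E_i$. Put $u_i=\delta_i\,e_{k-i+1}(h_{2i+1},\dots,h_N)$, so that $Hv_i=(k-i+1)u_i$. By (5), $E$ contains every $\partial_ju_i$.

If $i<k$, then $(\partial_{2i+2}-\partial_{2i+1})u_i=v_{i+1}$, so $E\supset E_{i+1}$.

If $i>0$, then $\partial_{2i-1}u_i=\delta_{i-1}\,e_{k-i+1}(h_{2i+1},\dots,h_N)$. Its inner product with $v_{i-1}$ is $2^{i-1}\binom{N-2i}{k-i+1}$. This is nonzero, because $k+i+1\le2k+1\le N$. So $E\supset E_{i-1}$.

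Hence a nonzero $E$ contains all the $E_i$. ∎

**Lemma 6.3.** *If $2k<n$, then $G$ preserves a nondegenerate symmetric bilinear form on $V_k\otimes\mathbb Q$.*

*Proof.* Define
$$Q(h_I,h_J)=q(|I\setminus J|),\qquad q(r)=(-1)^r\,r!\,(n-1-k-r)!\quad(0\le r\le k).$$
This form is nonzero, symmetric and $\mathfrak S_N$-invariant.

The $(+1)$-eigenspace of $\sigma_j$ is spanned by the $h_J$ with $j\notin J$ and $|J|=k$. The $(-1)$-eigenspace is spanned by the vectors $\big(\sum_{i\ne j}h_i-h_j\big)h_I$ with $j\notin I$ and $|I|=k-1$. Given such $I$ and $J$, put $r=|I\setminus J|$. There are $r+1$ indices in $J\setminus I$, and $n-k-r$ indices outside $I\cup J\cup\{j\}$. Therefore
$$Q\Big(\big(\textstyle\sum_{i\ne j}h_i-h_j\big)h_I,\ h_J\Big)=(r+1)\,q(r)+(n-k-r-1)\,q(r+1)=0.$$
The two eigenspaces are orthogonal, so $\sigma_j$ preserves $Q$. The kernel of $Q$ is then a proper $G$-invariant subspace, and it vanishes by Lemma 6.2. ∎

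**Lemma 6.4.** *If $2k\le n$, then $G$ preserves a closed convex cone $C_k\subset V_k\otimes\mathbb R$ that has nonempty interior and contains no line.*

*Proof.* Let $C_k$ be the closed convex cone generated by the $G$-orbits of the $h_I$, that is, by the vectors $M(f)h_I$. It is invariant and contains a basis.

The coefficients of $2H\cdot M(f)h_I\in V_{k+1}$ are the intersection numbers $f^*\kappa^*h_I\cdot\kappa^*h_J$ with $|J|=n-k$. These are products of nef divisor classes on $\Gamma_f$, so they are nonnegative. Thus multiplication by $H$ sends $C_k$ into the positive orthant of $V_{k+1}\otimes\mathbb R$. This multiplication is injective, by hard Lefschetz on $P$ and the inequality $2k<N$. So $C_k$ contains no line. ∎

*Proof of Theorem 1.3(1).* For $2k<n$, Lemma 6.3 shows that $M(f)$ and $M(f)^{-1}=M(f^{-1})$ have the same eigenvalues on $V_k$. Hence $\lambda_k(f)=\lambda_k(f^{-1})=\lambda_{n-k}(f)$.

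A linear map preserving a cone as in Lemma 6.4 has its spectral radius as an eigenvalue [Bi]. So for $2k\le n$, the number $\lambda_k(f)$ is an eigenvalue of an invertible integer matrix, and hence an algebraic unit. The remaining $k$ follow by symmetry. ∎

### 6.3. Cohomologically hyperbolic maps

*Proof of Theorem 1.3(2).* Let $m=\lfloor n/2\rfloor$. Symmetry and log-concavity give $\lambda_{m-1}(f)\le\lambda_m(f)$ for all $f$. If this inequality is strict for some $f$, then log-concavity makes all the earlier ones strict. So suppose, for a contradiction, that equality always holds.

Put $E=V_{m-1}\otimes\mathbb R$ and $E'=V_m\otimes\mathbb R$. Then each $g\in G$ has the same spectral radius on $E$ and on $E'$. Let $\Sigma$ be the closure of
$$\{(tg|_E,\,tg|_{E'}):t\ge0,\ g\in G\}\subset\mathrm{End}(E)\times\mathrm{End}(E').$$
This is a semigroup. For each $(A,A')\in\Sigma$, the two maps have equal spectral radii and preserve $C_{m-1}$ and $C_m$ respectively. By Lemma 6.2 and Burnside's theorem, $G$ spans each of $\mathrm{End}(E)$ and $\mathrm{End}(E')$.

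*Step 1: for $(A,A')\in\Sigma$, we have $A=0$ if and only if $A'=0$.* If $A=0$, then $A'g$ is nilpotent for every $g\in G$. So $\mathrm{tr}(A'g)=0$ for every $g$, and $A'=0$. The converse is proved in the same way. By compactness, $\|A\|$ and $\|A'\|$ are comparable on $\Sigma$. In particular, the projection $\Sigma_E$ of $\Sigma$ to $\mathrm{End}(E)$ is closed.

*Step 2: $\Sigma_E$ contains a map of rank one.* This is a form of the proximality of irreducible groups that preserve a cone [Ben]; we include the argument. Choose a nonzero $A\in\Sigma_E$ of least rank, and let $\Lambda$ be its image. Let $\mathcal K\subset\mathrm{End}(\Lambda)$ be the closure of the semigroup
$$\{B|_\Lambda:B\in\Sigma_E,\ B(E)\subset\Lambda\}.$$
It contains the maps $Ag|_\Lambda$ for $g\in G$, so it spans $\mathrm{End}(\Lambda)$.

For $T\in\mathcal K$ we have $TA\in\Sigma_E$. By minimality of the rank, $T$ is zero or invertible. Hence $\mathcal K_1=\{T\in\mathcal K:|\det T|=1\}$ is nonempty and compact. A compact subsemigroup of $\mathrm{GL}(\Lambda)$ is a group. This group preserves $C_{m-1}\cap\Lambda$, which contains no line and is nonzero because it contains $A(C_{m-1})$. Averaging over $\mathcal K_1$ gives a nonzero fixed vector. That vector is an eigenvector of every element of $\mathcal K$, and hence of every element of $\mathrm{End}(\Lambda)$. So $\dim\Lambda=1$.

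*Step 3: conclusion.* By Step 2 and its analogue for $E'$, there are $(A,A')$ and $(B,B')$ in $\Sigma$ with $A$ and $B'$ of rank one. By Step 1, $B\neq0$, so $AgB\ne0$ for some $g\in G$. By Step 1 again, both entries of $(D,D')=(AgB,A'gB')$ have rank exactly one.

A rank one map preserving a cone as in Lemma 6.4 has trace equal to its spectral radius. Therefore
$$\mathrm{tr}(Dg)=\mathrm{tr}(D'g)\qquad\text{for all }g\in G.$$
The left side has the form $g\mapsto\varphi(gv)$, with $v\in E$ and $\varphi\in E^*$ nonzero. By irreducibility, its right translates span a space of dimension $\dim E$. The same argument on the right side gives $\dim E'$. But $\binom N{m-1}<\binom Nm$, a contradiction. ∎

The last assertion of Theorem 1.3 follows. For even $n$, the map in (2) has a unique largest degree. For odd $n$, part (1) shows that every value occurs at least twice.

### 6.4. Special equations

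For $F\in U$, write $f_{w,F}$ for the map of $X_F$ defined by the word $w=(j_1,\dots,j_L)$. Let $r_k(w)$ be the spectral radius of $\sigma_{j_1}\cdots\sigma_{j_L}$ on $V_k$.

We use two theorems of Xie [Xie, Theorems 1.8 and 1.12]. First, consider a flat projective family of geometrically integral varieties over an integral noetherian scheme, with a rational self-map inducing a dominant rational self-map of every fiber. Then each $\lambda_k$ is lower semicontinuous on the base. Second, a cohomologically hyperbolic map has Zariski dense periodic points.

**Corollary 6.5.** *For every $F\in U$ we have $\lambda_k(f_{w,F})\le r_k(w)$. If $n$ is even, there are a word $w$ and a nonempty Zariski open set of $F$ for which $f_{w,F}$ is cohomologically hyperbolic and has Zariski dense periodic points.*

*Proof.* The maps $f_{w,F}$ form such a family over the $\mathbb Q$-scheme $U$. By Theorem 1.2, the value of $\lambda_k$ at its generic point is $r_k(w)$. Semicontinuity gives the inequality. For $n=2m$, take $w$ as in Theorem 1.3(2). The condition $\lambda_m(f_{w,F})>r_{m-1}(w)$ defines a nonempty open set, and on it $\lambda_m$ exceeds every other degree. ∎

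In the outer degrees, exact equality holds under an explicit open condition.

**Proposition 6.6.** *Let $F\in U$, and assume that each scheme $B_j$ is smooth. Then $\lambda_k(f_{w,F})=r_k(w)$ for all $w$ and all $k\in\{1,2,n-2,n-1\}$. If $n\le5$, this determines all the dynamical degrees.*

*Proof.* Passing to inverses, it is enough to treat $k=1$, and $k=2$ when $n\ge4$. We omit $\kappa^*$ from the notation. We claim that for $w=(j,w')$, $|J|=k$ and $|K|=n-k$,
$$f_w^*h_J\cdot h_K=f_{w'}^*h_J\cdot\sigma_jh_K.\tag{6}$$
By induction on the length, (6) shows that these numbers are the same for $F$ as for a generic form. The proposition then follows from Theorem 1.2.

Choose a smooth projective $Y$ with birational morphisms $p,p',p'':Y\to X_F$ such that $p'=\iota_j\circ p$ and $p''=f_{w'}\circ p'$. Since $p^*h_i=p'^*h_i$ for $i\ne j$, identity (6) is clear when $j\notin K$.

The functions $x_j\circ p$ and $x_j\circ p'$ are the two roots of the quadratic form with coefficients $a_j,b_j,c_j$. So the linear system spanned by these coefficients on $Y$ has moving part $p^*h_j+p'^*h_j$. That is,
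$$p^*h_j+p'^*h_j=2\sum_{i\ne j}p^*h_i-D,$$
where $D$ is an effective divisor lying over $B_j$. For $K=I\cup\{j\}$ with $j\notin I$, it remains to show that $D_0\cdot p^*h_I\cdot p''^*h_J=0$ for each component $D_0$ of $D$.

If $k=1$, this holds because $|I|=n-2>\dim B_j$. Let $k=2$, and suppose that the product is nonzero. Then $D_0$ dominates $B_j$, and the map $(\pi_jp,p''):D_0\to B_j\times X_F$ is generically finite onto its image.

The divisor $D_0$ is $p$-exceptional. It is therefore $p''$-exceptional, since $f_w$ is an isomorphism in codimension one. By Abhyankar's lemma [KM, Proposition 1.3], it is covered by rational curves contracted by $p''$. A general one of these curves is not contracted in $B_j$, so $B_j$ is uniruled. This is impossible, because $B_j$ is smooth with ample canonical bundle $\mathcal O(4,\dots,4)$. ∎

## 7. Dynamical degree data

Consider the Coxeter element $c=\iota_N\circ\dots\circ\iota_1$, which is primitive by [Og2]. Let $\gamma$ be the cyclic shift $h_i\mapsto h_{i+1}$. Then $M(c)=(\sigma_1\gamma)^N$. By Theorem 1.2 and Lemma 6.4, for $2k\le n$ we have $\lambda_k(c)=\mu_k^N$, where $\mu_k$ is the largest real eigenvalue of $\sigma_1\gamma$ on $V_k$.

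For $k=1$, the characteristic polynomial is $x^N-2(x^{N-1}+\dots+x)+1$. For $k=2$, a left eigenvector with eigenvalue $x$ takes the value $x^ig_{j-i}$ on $h_ih_j$ for $i<j$. The eigenvalue equation becomes
$$x^{-s}g_s+g_{N-s}=2\sum_{r=1}^{s-1}x^{-r}g_r+2\sum_{r=1}^{n-s}g_r\qquad(1\le s\le n).$$
Eliminating $g_1,\dots,g_n$ gives the entries for $k=2$ in the table below.

| $n$ | Degrees of $c$ | Value | Polynomial for $\mu_k$ |
|---|---|---|---|
| 3 | $\lambda_1=\lambda_2$ | $\approx69.76$ | $x^4-2x^3-2x^2-2x+1$ |
| 4 | $\lambda_1=\lambda_3$ | $\approx229.37$ | $x^4-3x^3+x^2-3x+1$ |
| 4 | $\lambda_2$ | $\approx1005.52$ | $x^8-7x^6-24x^5-39x^4-24x^3-7x^2+1$ |
| 5 | $\lambda_1=\lambda_4$ | $\approx712.86$ | $x^6-2x^5-2x^4-2x^3-2x^2-2x+1$ |
| 5 | $\lambda_2=\lambda_3$ | $\approx8052.35$ | $x^{12}-x^{11}-6x^{10}-23x^9-64x^8-93x^7-56x^6-93x^5-64x^4-23x^3-6x^2-x+1$ |

*Table 1. The dynamical degrees of the Coxeter element for $n\le5$. The last column is the characteristic polynomial of $\sigma_1\gamma$ on $V_k$, with factors $x\pm1$ removed. The values of $\lambda_1$ also follow from [CO, Og2].*

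By Proposition 6.6, the table is valid for every $F\in U$ whose loci $B_j$ are smooth. On every such fourfold, $c$ is cohomologically hyperbolic and has Zariski dense periodic points.

**Question 1.** Let $n$ be even. Is $f\in\mathrm{Bir}(X)$ cohomologically hyperbolic whenever its cyclically reduced word involves all $N$ involutions?

**Question 2.** For $n\ge6$, does the formula of Theorem 1.2 hold on a Zariski open set of forms?
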